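\documentclass[11pt]{article}

\usepackage{fullpage,amsmath,amssymb,amsthm,framed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{protocol}{Protocol}

\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\Enc}{\mathsf{E}}
\newcommand{\tip}{\mathsf{tip}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\speaker}{\mathsf{speaker}}
\newcommand{\listener}{\mathsf{listener}}

\begin{document}

\title{A Short Proof of the Optimal Error Resilience\\ of Binary Interactive Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob hold private inputs $x$ and $y$ and want to compute $f(x,y)$ over a binary channel that an adversary may corrupt. Gupta and Zhang showed that a non-adaptive protocol can withstand a $\frac16-\epsilon$ fraction of bit flips, and the constant $\frac16$ is best possible. Their protocol is randomized, and its proof combines a martingale argument with a long case analysis.

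In this work, we give a deterministic version of their protocol whose correctness follows, in about a page, from the triangle inequality and a telescoping sum. It has the same resilience, the same bounds on communication and runtime, and no failure probability. We also give a short proof of their companion theorem on a $\frac12-\epsilon$ fraction of erasures.
\end{abstract}

\tableofcontents

\section{Introduction}

Interactive coding, which goes back to Schulman~\cite{Sch96}, seeks to protect a conversation from noise as an error correcting code protects a single message. One of its basic questions is this: \emph{what fraction of the communication can an adversary corrupt before two parties are unable to compute a function of their inputs?}

Over a large alphabet, Braverman and Rao~\cite{BR11} showed that the answer is $\frac14$. For the binary alphabet they obtained $\frac18$, which Efremenko, Kol and Saxena~\cite{EKS20} raised to $\frac5{39}$, while Efremenko, Gelles and Haeupler~\cite{EGH16} proved an upper bound of $\frac16$. Gupta and Zhang~\cite{GZ22} closed the gap with a protocol that exchanges the two inputs in spite of a $\frac16-\epsilon$ fraction of bit flips. In the same paper, they matched the upper bound of $\frac12$ for erasures~\cite{FGOS15}.

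The proof of the $\frac16$ theorem in~\cite{GZ22} is intricate. The parties update their guesses at random, and progress is measured by potential functions that include the expected effect of a message not yet sent. The drift of these potentials is bounded in twenty-one cases, after which Azuma's inequality is applied. A later protocol by the same authors~\cite{GZ23} also achieves constant rate. It too is randomized, and it adds layered codes and a boosting step. We know of no other proof.

In this work, we show that \emph{neither the randomness nor the long case analysis is needed.}

\subsection{Our Results}

We prove the main theorem of~\cite{GZ22}, with the success probability improved from $1-2\exp(-\Omega(\epsilon n))$ to $1$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ and every function $f$ of two $n$-bit inputs, there is a deterministic non-adaptive binary protocol for $f$ that is resilient to a $\frac16-\epsilon$ fraction of bit flips. It uses $O_\epsilon(n^2)$ bits, and each party runs in time $C(\epsilon)\cdot n^{O(1)}$.
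\end{theorem}

As in~\cite{GZ22}, each party learns the other's whole input, and the runtime does not include the final evaluation of $f$. The only outside result we use is the existence of ordinary binary codes with all distances close to $\frac12$.

\begin{remark}
The format of the messages, their encoding, the two decoding radii and the default reply are taken from~\cite{GZ22}, with small changes. The intuition that one party finishes first and then helps the other also appears in their overview. Searching with backtracking in a tree with long paths attached to its leaves goes back to~\cite{FRPU94}, and weighting a decoded symbol by its reliability goes back to~\cite{For66}.

We contribute two things. The first is a deterministic update rule that moves a point by a fraction of an edge, so that progress and corruption are measured in the same units. The second is the analysis, which charges the loss from each useless answer to the message just before it, and cuts the execution at the last wrong guess. Together these replace the look-ahead potentials, the case analysis and the concentration bound.
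\end{remark}

The second theorem of~\cite{GZ22} is independent of the first. We reprove it by a modest variation on their protocol, with two modes in place of three.

\begin{theorem}\label{thm:erasure-main}
For every $\epsilon>0$ and every noiseless binary protocol $\pi_0$ for $f$, there is a non-adaptive binary protocol for $f$ that is resilient to a $\frac12-\epsilon$ fraction of erasures. Its communication and runtime are $O_\epsilon(|\pi_0|)$, where computing a bit of $\pi_0$ counts as one step.
\end{theorem}

\section{Technical Overview}

\subsection{The Protocol for $\frac16$ Bit Flips}

We ignore $\epsilon$ in this overview. Suppose first that only Alice has something to learn, and that her messages are never corrupted. She keeps a token on the binary tree of prefixes and sends Bob the node nearest to it, which we call her \emph{guess}. Bob names the neighbor of that node that leads toward $y$. There are at most three possible answers, and three binary words can be at pairwise distance $\frac23$, so Alice can surround them with disjoint balls of radius $\frac13$. When the received word lies in one of these balls, she moves the token in the indicated direction \emph{by the depth of the word inside the ball}. If an $\alpha$ fraction of the answer was flipped, the token gains at least $\frac13-\alpha$, whether this number is positive or negative.

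When both parties have something to learn, Bob's message must also carry his own guess, and there is no room for balls of radius $\frac13$ around all the codewords. Alice therefore reserves the large balls for the messages in which Bob's guess is $x$ and he answers her current guess. All other codewords get radius $\frac16$. Since $\frac13+\frac16=\frac12$, the balls are still disjoint. If Alice cannot decode, she replies as though Bob had guessed $x$. Such a reply contains $x$, so it is useful wherever his token is.

Two observations now give the theorem.
\begin{itemize}
\item \emph{The two tokens together gain at least $\frac16-\alpha$ per message on average.} A message can fall short only when it answers a guess forged by the adversary, and then it falls short by at most $\frac16$. The forgery itself is so expensive that the preceding message has a surplus of $\frac16$.
\item \emph{While Alice's guess is correct, Bob's token gains at this rate on its own.} Either her answer is the center of one of his large balls, which makes it worth two messages, or the adversary has paid to keep her from hearing his guess.
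\end{itemize}
At the last moment when Alice's guess is wrong, her token has gained less than $n$, so the rest of the joint gain belongs to Bob. From then on, the second observation applies.

\subsection{The Protocol for $\frac12$ Erasures}

As in~\cite{GZ22}, time is divided into blocks, and a $\speaker$ conveys a bit $b$ by sending $1$ until it is acknowledged and $b$ afterwards. Our $\listener$ simply echoes what it hears, and sends $0$ until it has heard something. A $\speaker$ whose bit has been echoed becomes a $\listener$ too. Two $\listener$s exchange only $0$'s, and this tells the other party that its turn has come.

\section{Preliminaries}

\paragraph{Notation.} We write $\Delta(a,b)\in[0,1]$ for the \emph{relative} Hamming distance between strings of equal length, and $\emptyset$ for the empty string.

\subsection{Error Correcting Codes}

We use the same standard codes as~\cite{GZ22}: algebraic-geometry codes concatenated with the Hadamard code. Distinct Hadamard codewords are at distance exactly $\frac12$, which accounts for the upper bound in the following statement.

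\begin{theorem}[\cite{GS00}]\label{thm:code}
For every $0<\epsilon<\frac1{12}$ and every $k$, there is an explicit map $\Enc:\{0,1\}^k\to\{0,1\}^{O_\epsilon(k)}$ with
\[
\tfrac12-\epsilon\le\Delta(\Enc(a),\Enc(b))\le\tfrac12\qquad\text{for all }a\ne b.
\]
In deterministic time $C(\epsilon)\cdot k^{O(1)}$, one can compute $\Enc(a)$, and one can recover $a$ from any word within distance $\frac16$ of $\Enc(a)$.
\end{theorem}

\subsection{Resilient Protocols}

\begin{definition}
A binary protocol is \emph{non-adaptive} if the number of bits sent and the sender of each bit are fixed in advance. A protocol for $f$ is \emph{resilient} to an $\alpha$ fraction of bit flips (or erasures) if, for all inputs $x,y$, both parties output $f(x,y)$ whenever at most an $\alpha$ fraction of all the bits are flipped (or replaced by $\perp$).
\end{definition}

\section{A Deterministic Protocol Resilient to $\frac16$ Bit Flips}

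In this section, Alice and Bob exchange inputs $x,y\in\{0,1\}^n$, where $n\ge1$. By decreasing $\epsilon$, we may assume that $1/\epsilon$ is an integer greater than $12$. We set
\[
r=\frac16-\epsilon\qquad\text{and}\qquad T=\frac{3n}{\epsilon}.
\]

\subsection{Preliminaries and Definitions}

\begin{definition}[The tree]
The \emph{nodes} are the strings in $\{0,1\}^{\le n}$, and the root is $\emptyset$. Each node with fewer than $n$ bits is joined to its two one-bit extensions by edges of length $1$. Each $z\in\{0,1\}^n$ is joined by an edge of length $T$ to a new vertex $\tip(z)$. Tips do not count as nodes. We view edges as line segments, so a point of the tree may lie inside an edge.

For a node $v$ and $z\in\{0,1\}^n$, let $\nxt_z(v)$ be the neighbor of $v$ on the path to $\tip(z)$. In particular, $\nxt_z(z)=\tip(z)$.
\end{definition}

A message will encode a triple $(q,v,w)$, where $q$ and $v$ are nodes and $w$ is a neighbor of $v$. It means ``my guess is $q$, and the way from $v$ to my input is through $w$.''

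\begin{definition}[$\ECC$]
At each node, label the neighbors with distinct elements of $\{1,2,3\}$. Write pairs of nodes as strings of $2n+2$ bits, and let $\Enc$ be the code of Theorem~\ref{thm:code}. The codeword $\ECC(q,v,w)$ consists of three copies of $\Enc(q,v)$ with the $i$'th copy complemented, where $i$ is the label of $w$ at $v$. Its length is $M=O_\epsilon(n)$.
\end{definition}

\begin{definition}[Balls]
A party with input $z$ and current guess $u$ gives the codeword $c=\ECC(q,v,w)$ the radius
\[
R(c)=\begin{cases}\frac13&\text{if }(q,v)=(z,u),\\ r&\text{otherwise.}\end{cases}
\]
The \emph{ball} of $c$ is $\{m:\Delta(m,c)<R(c)\}$. It is \emph{large} in the first case and \emph{small} in the second.
\end{definition}

\begin{claim}\label{claim:balls}
Distinct codewords $c,c'$ satisfy $\Delta(c,c')\ge\frac13+r$ and $\Delta(c,c')\ge R(c)+R(c')$. In particular, a party's balls are disjoint. The ball containing a given word, if there is one, can be found in time $C(\epsilon)\cdot n^{O(1)}$.
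\end{claim}

\begin{proof}
If $c$ and $c'$ have the same pair $(q,v)$, they are complementary on two of the three copies, so $\Delta(c,c')=\frac23$. Otherwise, at most one of the two balls is large, and the distance on each copy, complemented or not, is at least $\frac12-\epsilon=\frac13+r$.

The large balls, of which there are at most three, can be tested directly. If $m$ lies in a small ball around $\ECC(q,v,w)$, then one of the three thirds of $m$, or its complement, is within $\frac16$ of $\Enc(q,v)$. We decode these six words and test the at most $18$ resulting triples.
\end{proof}

\subsection{Formal Protocol}

\begin{framed}
\begin{protocol}[Resilient to $\frac16-2\epsilon$ Bit Flips]\label{prot:flip}
The parties alternately send messages $1,\dots,T$ of $M$ bits each, starting with Alice. Each keeps a \emph{token}, which is a point of the tree and starts at the root. A party's \emph{guess}, written $\hat y$ for Alice and $\hat x$ for Bob, is always the node nearest to its token, with ties going to the shorter string. After message $T$ has been processed, each party outputs its guess.

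Alice responds to a received word $m$ as follows. Bob does the same with $x$ and $y$ interchanged.
\begin{enumerate}
\item \textbf{Decode.} If $m$ lies in the ball of a codeword $c=\ECC(q,v,w)$, set $x^*=q$. If it lies in no ball, or if this is the start of the protocol, set $x^*=x$ and go to Step 3.
\item \textbf{Move.} If $v=\hat y$ or $w$ is a tip, move the token a distance $R(c)-\Delta(m,c)$ toward $w$.
\item \textbf{Reply.} Send $\ECC(\hat y,x^*,\nxt_x(x^*))$, using the updated guess $\hat y$.
\end{enumerate}
\end{protocol}
\end{framed}

A move has length at most $\frac13$, and it never reaches $w$. Indeed, if $w$ is a node, then it is adjacent to the node nearest to the token, so it is at least $\frac12$ away from the token. If $w$ is a tip, then it is at distance $n+T$ from the root, while the token stays within $T/3$ of the root.

\subsection{Analysis}

\begin{theorem}\label{thm:flip}
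If at most a $\frac16-2\epsilon$ fraction of the bits of Protocol~\ref{prot:flip} are flipped, then Alice outputs $y$ and Bob outputs $x$.
\end{theorem}

This gives Theorem~\ref{thm:main} after halving $\epsilon$. The communication is $TM=O_\epsilon(n^2)$. The length of every move is a multiple of $\epsilon/(6M)$, so a token can be stored exactly as an edge and an offset, and the runtime follows from Claim~\ref{claim:balls}.

Fix an execution. Alice's \emph{progress} $\psi^A_t$ is $n+T$ minus the distance from her token to $\tip(y)$ after message $t$ has been processed. Bob's progress $\psi^B_t$ is defined in the same way using $\tip(x)$. Both start at $0$. Let $\alpha_t$ be the fraction of message $t$ that is flipped, and let the \emph{gain} $g_t$ be the change that this message causes in its receiver's progress. We state the next two lemmas for one party; they also hold with the parties interchanged.

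\begin{lemma}\label{lemma:tree}
If $\psi^A_t\ge n$, then $\hat y=y$ after message $t$. Also, if Alice moves in Step 2 and $w=\nxt_y(v)$, then her progress increases by the full length of the move.
\end{lemma}

\begin{proof}
If $\psi^A_t\ge n$, her token is on the edge from $y$ to $\tip(y)$, so the nearest node is $y$.

For the second statement, we check that $w$ lies on the path from the token to $\tip(y)$. If $w$ is a tip, it is $\tip(y)$ itself. Otherwise $v$ is the node nearest to the token, so the path from the token to $v$ avoids the node $w$. As $w$ separates $v$ from $\tip(y)$, it also separates the token from $\tip(y)$.
\end{proof}

\begin{lemma}\label{lemma:rate}
For every $k\le T$,
\begin{equation}\label{eq:joint}
\psi^A_k+\psi^B_k\ \ge\ \sum_{t=1}^k(r-\alpha_t).
\end{equation}
Moreover, if Alice sends message $t\ge2$ and her guess in it is $y$, then
\begin{equation}\label{eq:alone}
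g_t\ \ge\ (r-\alpha_{t-1})+(r-\alpha_t).
\end{equation}
\end{lemma}

We first deduce the theorem, and prove Lemma~\ref{lemma:rate} in Section~\ref{sec:rate}.

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
We show that Bob outputs $x$. The argument does not depend on who speaks first, so it applies to Alice as well.

Let $\ell\ge T-1$ be Alice's last message, and let $k$ be her last message in which her guess is not $y$. There is such a message, since each party's first guess is the root. By Lemma~\ref{lemma:tree}, $\psi^A_k<n$. We apply~\eqref{eq:joint} at time $k$ and~\eqref{eq:alone} to $t=k+2,k+4,\dots,\ell$, and obtain
\begin{align*}
\psi^B_T&=\psi^B_k+g_{k+2}+g_{k+4}+\dots+g_\ell\ >\ \sum_{t=1}^{\ell}(r-\alpha_t)-n\\
&\ge r(T-1)-\left(\tfrac16-2\epsilon\right)T-n\ =\ \epsilon T-r-n\ >\ n.
\end{align*}
By Lemma~\ref{lemma:tree}, Bob's final guess is $x$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lemma:rate}}\label{sec:rate}

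Let $c_t$ be the codeword sent as message $t$. Balls and radii are always those of the receiver when the message arrives. We call message $t$ \emph{forged} if it lands in a small ball whose center is not $c_t$. By convention, the nonexistent message $0$ is not forged.

\begin{claim}\label{claim:one}
The following hold for every message $t$.
\begin{enumerate}
\item[(a)] $g_t+\alpha_t\ge0$.
\item[(b)] If message $t$ is forged, then $g_t+\alpha_t\ge\frac13$ and $\alpha_t\ge\frac13$.
\item[(c)] If message $t-1$ is not forged, then $g_t+\alpha_t\ge R(c_t)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $m$ be the received word, so that $\alpha_t=\Delta(m,c_t)$. If $m$ lies in no ball, then $g_t=0$ and $\alpha_t\ge R(c_t)$, and we are done.

Suppose that $m$ lies in the ball of some $c\ne c_t$. The token moves by at most $R(c)-\Delta(m,c)$, so the triangle inequality gives
\[
\alpha_t-|g_t|\ \ge\ \Delta(m,c_t)+\Delta(m,c)-R(c)\ \ge\ \Delta(c_t,c)-R(c).
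\]
By Claim~\ref{claim:balls}, the right side is at least $R(c_t)$, and it is at least $\frac13$ when $R(c)=r$. This gives all three statements.

Finally, suppose that $m$ lies in the ball of $c_t$. By Lemma~\ref{lemma:tree}, the receiver either stays put or gains exactly $R(c_t)-\alpha_t$, which gives (a). For (c), we check that the receiver does move. Say Alice is the sender. If message $t-1$ was not forged, then it landed in its own ball, in a large ball, or in no ball. In the first case $x^*=\hat x$. In the other two $x^*=x$, so $\nxt_x(x^*)$ is a tip. Either way, Bob's condition in Step 2 is met.
\end{proof}

\paragraph{Proof of Equation~\eqref{eq:joint}.}
Let $F_t$ be $1$ if message $t$ is forged and $0$ otherwise. Since $\frac13\ge2r$ and $R(c_t)\ge r$, Claim~\ref{claim:one} gives
\[
g_t+\alpha_t\ \ge\ r\,(1+F_t-F_{t-1}).
\]
Here we use (b) if $F_t=1$, (c) if $F_t=F_{t-1}=0$, and (a) otherwise. Now sum over $t\le k$. The gains add up to $\psi^A_k+\psi^B_k$, and the right side telescopes to $r(k+F_k)\ge rk$.

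\paragraph{Proof of Equation~\eqref{eq:alone}.}
We must show that $(g_t+\alpha_t)+\alpha_{t-1}\ge2r$. If message $t-1$ landed in its own ball, then $c_t$ encodes a triple $(y,\hat x,w)$, so $R(c_t)=\frac13$ and (c) suffices. If it was forged, then $\alpha_{t-1}\ge\frac13$ by (b), and (a) suffices. Otherwise, $\alpha_{t-1}\ge r$ because that message left its ball, and $g_t+\alpha_t\ge r$ by (c). \qed

\section{A Two-Mode Protocol Resilient to $\frac12$ Erasures}

At the cost of doubling its length, we may assume that $\pi_0$ alternates between the parties, starting with Alice. Let $n_0$ be its length, and extend it with $0$'s beyond round $n_0$. We assume $\epsilon<\frac12$ and set $k=\lceil2/\epsilon\rceil$. A bit is \emph{heard} if it arrives unerased.

\subsection{Formal Protocol}

\begin{framed}
\begin{protocol}[Resilient to $\frac12-\epsilon$ Erasures]\label{prot:erasure}
There are $kn_0$ blocks, each of $2k$ bits that the parties send alternately. Each party keeps a transcript and a one-bit register, both initially empty. On becoming a $\speaker$, a party computes its next bit $b$ of $\pi_0$ and appends it to its transcript. At the start, Alice becomes a $\speaker$ and Bob is a $\listener$. Below, ``heard'' refers to the current block only.
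\begin{itemize}
\item $\speaker$: Send $1$ until you have heard a $1$, and $b$ from then on.

\emph{At the end of the block:} If you heard a $1$ and the last bit you heard was $b$, become a $\listener$.
\item $\listener$: Send the last bit you have heard, or $0$ if there is none.

\emph{At the end of the block:} If you heard a $1$, overwrite the register with the last bit you heard. If you heard a $0$ but no $1$, and the register is not empty, append its bit to your transcript, empty it, and become a $\speaker$.
\end{itemize}
\end{protocol}
\end{framed}

\subsection{Analysis}

Let $b_1b_2\cdots$ be the true transcript. Let $S_i$ describe the situation in which the sender of $b_i$ is a $\speaker$ with transcript $b_1\cdots b_i$ and an empty register, while the other party is a $\listener$ with transcript $b_1\cdots b_{i-1}$. Let $W_i$ be the same, except that both are $\listener$s and the other party's register holds $b_i$. The protocol starts in $S_1$.

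\begin{claim}\label{claim:advance}
Each block either stays in place or advances one step along $S_1,W_1,S_2,W_2,\dots$. A block with at most $k-3$ erasures advances.
\end{claim}

\begin{proof}
Say Alice is the sender of $b_i$; the other case is symmetric. A block contains at least $k-1$ disjoint pairs consisting of a bit of Alice and the next bit of Bob. If there are at most $k-3$ erasures, two of these pairs are intact.

In $W_i$, only $0$'s are sent. Alice's register is empty, so she stays as she is. If Bob hears anything, the result is $S_{i+1}$, and otherwise it is $W_i$.

In $S_i$, Alice sends a $0$ only after Bob has echoed a $1$. So the first bit Bob hears, if any, is a $1$, and he remains a $\listener$. Suppose Alice becomes a $\listener$. Then Bob heard a $1$, so he stores the last bit he heard. If $b_i=1$, this bit is $1$. If $b_i=0$, then Alice heard a $0$ after a $1$. This was the echo of a $0$, after which she sent only $0$'s, so Bob stores $0$. In both cases the result is $W_i$. Finally, if two pairs are intact, Alice has heard a $1$ by the end of the first, and from the second onward every bit she hears is $b_i$. So she does become a $\listener$.
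\end{proof}

\begin{theorem}
If at most a $\frac12-\epsilon$ fraction of the bits of Protocol~\ref{prot:erasure} are erased, then both final transcripts begin with $b_1\cdots b_{n_0}$.
\end{theorem}

\begin{proof}
It suffices to reach $S_{n_0+1}$, which takes $2n_0$ advances. If there are fewer, then by Claim~\ref{claim:advance} more than $(k-2)n_0$ blocks have at least $k-2$ erasures each. The erased fraction then exceeds
\[
\frac{(k-2)^2n_0}{2k^2n_0}\ >\ \frac12-\frac2k\ \ge\ \frac12-\epsilon.\qedhere
\]
\end{proof}

The protocol sends $2k^2n_0$ bits and does a constant amount of work for each, so Theorem~\ref{thm:erasure-main} follows.

\end{document}
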